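\documentclass[12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hA}{\textup{(\textbf{A})}}
\newcommand{\hP}{\textup{(\textbf{P})}}
\newcommand{\hF}{\textup{(\textbf{F})}}

\begin{document}

\begin{frontmatter}

\title{A Direct Proof of the Solvability of Semi-linear Degenerate Backward
Stochastic Partial Differential Equations}
\author{Claude}
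\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Du and Zhang
for semi-linear degenerate backward stochastic partial differential equations
(BSPDEs), with the same hypotheses and the same estimate. The equation is
truncated in frequency, and one comparison inequality for the truncated
solutions gives both existence and uniqueness. The proof uses integration by
parts and the solvability of Lipschitz backward stochastic differential
equations, and no result on linear BSPDEs. We then deduce the associated
non-Markov Feynman--Kac formula.
\end{abstract}

\end{frontmatter}

\section{Introduction}

BSPDEs go back to Bensoussan's work \cite{be} on control under partial
observation, where they serve as adjoint equations. They also describe value
functions of control problems with random coefficients \cite{pe}. In both
settings the equation is often degenerate, so that its second order part gives
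no control of the gradient of the solution.

Linear degenerate BSPDEs were solved by Zhou \cite{zh} when the drift contains
no derivative of the second unknown, and by Ma and Yong \cite{ma-yo} under a
symmetry condition on the coefficient of that derivative. Du, Tang and Zhang
\cite{du-ta-zh} removed this condition. They start from the super-parabolic
theory of \cite{du-me}, prove an energy estimate for smoothed coefficients with
the help of Oleinik's lemma, and then remove the smoothing and the added
viscosity in turn. Qiu \cite{qi} found a shorter proof for linear equations in
sum-of-squares form with smooth coefficients. It uses pseudo-differential
commutators, the super-parabolic theory and two successive limits.
Constructions by stochastic flows, as in \cite{ta} and recently \cite{xxxy},
ask for more derivatives of the coefficients than are available below.

This paper concerns the semi-linear problem
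\begin{equation}\label{eq:main}
\begin{cases}
du=-\big[\cL u+\cM q+f(t,x,u,q+u_x\sigma)\big]dt+q^k\,dW^k_t,\\
u(T,x)=\vf(x),\qquad x\in\R^d,
\end{cases}
\end{equation}
in which
\[
\cL u=a^{ij}D_{ij}u+b^iD_iu+cu,\qquad \cM q=\sigma^{ik}D_iq^k+\nu^kq^k .
\]
Hu, Ma and Yong \cite{hu-ma-yo} treated it for $d=1$ and $\sigma,\nu$
independent of $x$. The general case is the main theorem of Du and Zhang
\cite[Theorem 3.1]{du-zh}. Their proof takes the linear theorem of
\cite{du-ta-zh} as given, returns to the viscous equation for a weighted
estimate, and ends with a Picard iteration.

Our aim is to prove that theorem with a single approximation, applied to the
semi-linear equation itself. Discarding the frequencies above $n$ turns
\eqref{eq:main} into a backward stochastic differential equation (BSDE) with
Lipschitz generator in a Hilbert space. The truncation is an orthogonal
projection in both $L^2$ and $W^{1,2}$, so it leaves the energy inequalities
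unchanged, and these follow from integration by parts. Comparing the truncated
solutions with an arbitrary process then identifies their limit and proves
uniqueness at the same time.

The ingredients have precedents. The unknown $q+u_x\sigma$ and the form of the
energy inequalities come from \cite{ma-yo,du-ta-zh}, and the frequency cut-off
is Friedrichs' classical method. The closest scheme for backward equations is
that of Liu and Zhu \cite{li-zh}, who combine Galerkin projections,
monotonicity in a weak norm and a growth bound in a stronger norm. Their
theorem does not apply to \eqref{eq:main}: it needs bounded terminal data and a
common orthogonal basis for the two norms, and its monotonicity condition
excludes the term $\sigma^{ik}D_iq^k$.

Du and Zhang also represent $u$ by a forward backward stochastic differential
equation (FBSDE), extending the formula of Pardoux and Peng \cite{pa-pe2}. We
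show that this representation follows from the $L^2$ theory, again without
smoothing the coefficients. Their $W^{1,p}$ and $W^{2,2}$ regularity theorems
are neither used nor reproved here.

Section 2 contains the notation and the energy inequalities. The main theorem
is proved in Section 3. Section 4, on which that proof does not depend, treats
the connection with FBSDEs.

\section{Preliminaries}

Fix $T>0$ and a $d'$-dimensional Wiener process $W$ on a complete probability
space $(\Omega,\sF,\mathbb P)$. Let $\{\sF_t\}$ be its augmented filtration and
$\sP$ the predictable $\sigma$-algebra. Repeated indices $i,j,k$ are summed. We
use the following notation, for scalar and vector-valued functions alike.

$\bullet$ $D_i=\partial/\partial x^i$, $D_{ij}=D_iD_j$, and $u_x\sigma$ is the
vector with components $\sigma^{ik}D_iu$.

$\bullet$ $H^m=W^{m,2}(\R^d)$ has inner product $\la\cdot,\cdot\ra_m$ and norm
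$\|\cdot\|_m$. The space $H^{-1}$ is dual to $H^1$, and their pairing is also
written $\la\cdot,\cdot\ra_0$.

$\bullet$ $\bH^m=L^2(\Omega\times[0,T],\sP;H^m)$ and
$\bS=L^2(\Omega;C([0,T];H^{-1}))$. The class $L^2_{\sP}C_wH^1$ consists of the
predictable processes with weakly continuous paths in $H^1$ and
$\E\sup_t\|u(t)\|_1^2<\infty$.

$\bullet$ $P_n$ is the Fourier multiplier $\mathbf 1_{\{|\xi|\le n\}}$, and
$E_n=P_nH^0$. By Plancherel's theorem, in each $H^m$ the operator $P_n$ is the
orthogonal projection onto $E_n$, and it tends strongly to the identity. All
the norms $\|\cdot\|_m$ are equivalent on $E_n$.

The coefficients $a,b,c,\sigma,\nu$ are $\sP\times\mathscr B(\R^d)$-measurable,
and $a$ is symmetric. So that \eqref{eq:main} makes sense, $f(t,x,v,r)$ is
$\sP\times\mathscr B(\R^d)$-measurable for fixed $(v,r)\in\R\times\R^{d'}$ and
continuous in $(v,r)$.

\medskip\noindent\emph{Hypotheses.} For every $(\omega,t)$:

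\hA\ $b,c,\nu$ and their first derivatives in $x$, and $a,\sigma$ and their
first two derivatives in $x$, are bounded by a constant $K$;

\hP\ the matrix $A:=2a-\sigma\sigma^*$ is nonnegative definite at every $x$.

\medskip
Under \hA, the map $(u,q)\mapsto\cL u+\cM q$ is bounded from $H^1\times H^0$ to
$H^{-1}$, where as usual
$\la\eta,\psi D_iw\ra_0=-\la D_i(\psi\eta),w\ra_0$ for bounded Lipschitz $\psi$
and $w\in H^0$. Put
\begin{gather*}
G(u,q)=\cL u+\cM q+f(t,\cdot,u,q+u_x\sigma),\\
I(\xi,\Phi,q)(t)=\xi+\int_t^T\Phi(s)\,ds-\int_t^Tq^k(s)\,dW^k_s .
\end{gather*}
By Doob's inequality, $I$ is a bounded linear operator from
$L^2(\Omega;H^{-1})\times\bH^{-1}\times\bH^0$ to $\bS$.

\begin{defn}\label{def:sol}
A \emph{generalized solution} of \eqref{eq:main} is a pair
$(u,q)\in\bH^1\times\bH^0$ such that $u=I(\vf,G(u,q),q)$ in $H^{-1}$ for a.e.\
$(\omega,t)$.
\end{defn}

This is equivalent to the formulation with test functions in
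\cite[Definition 2.1]{du-zh}, because a countable subset of $C_0^\infty$ is
dense in $H^1$.

Apart from It\^o's formula and the Burkholder--Davis--Gundy (BDG) inequality,
the main theorem needs only the basic existence result for BSDEs.

\begin{thm}[Pardoux--Peng \cite{pa-pe1}, Hu--Peng \cite{hu-pe}]\label{thm:bsde}
Let $E$ be a separable Hilbert space and $\xi\in L^2(\Omega,\sF_T;E)$. Let
$g(t,y,z)\in E$ be predictable, uniformly Lipschitz in
$(y,z)\in E\times E^{d'}$, and such that $\E\int_0^T\|g(t,0,0)\|^2dt<\infty$.
Then the equation $dy=-g(t,y,z)\,dt+z^kdW^k_t$, $y(T)=\xi$, has a unique
predictable solution with $y$ continuous and
$\E\sup_t\|y\|^2+\E\int_0^T\|z\|^2dt<\infty$.
\end{thm}

We next prove the energy inequalities. They are deterministic statements, with
$(\omega,t)$ fixed.

\begin{lem}\label{lem:energy}
Assume \hA\ and \hP, and write $r=q+u_x\sigma$. Let either $m=0$ and
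$(u,q)\in H^1\times H^0$, or $m=1$ and $u,q\in H^3$. Then, with $C=C(d,d',K)$,
\begin{equation}\label{eq:energy}
2\la u,\cL u+\cM q\ra_m-\|q\|_m^2\le-\|r\|_m^2+C\|u\|_m\big(\|u\|_m+\|r\|_m\big).
\end{equation}
In the second case we also have
\begin{equation}\label{eq:noise}
|\la u,q^k\ra_1|\le C\|u\|_1\big(\|u\|_1+\|r\|_1\big).
\end{equation}
\end{lem}

\begin{proof}
Let $m=0$. The functions $\mu^k=\nu^k-D_j\sigma^{jk}$ and
$\beta^i=b^i-D_ja^{ij}-\sigma^{ik}\mu^k$ are bounded and Lipschitz. Integrate
by parts and use $|q|^2+2q\cdot u_x\sigma=|r|^2-|u_x\sigma|^2$. The left side
of \eqref{eq:energy} becomes
\[
\int\Big[-A^{ij}D_iu\,D_ju-|r|^2+2\mu^kur^k+2\beta^iuD_iu+2cu^2\Big]dx .
\]
The first term is nonpositive, and
$\int2\beta^iuD_iu\,dx=-\int(D_i\beta^i)u^2dx$. This proves the case $m=0$.

Let $m=1$ and fix $l\in\{1,\dots,d\}$. Differentiate $\cL u+\cM q$, and
substitute $q=r-u_x\sigma$ in the terms where $D_l$ falls on a coefficient. In
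these terms the second derivatives of $u$ appear as
$(D_la^{ij}-\sigma^{jk}D_l\sigma^{ik})D_{ij}u=\frac12D_lA^{ij}D_{ij}u$. Hence
\[
D_l(\cL u+\cM q)=\cL D_lu+\cM D_lq+\tfrac12D_lA^{ij}D_{ij}u+R_l,
\]
where
\[
R_l=D_l\sigma^{ik}\big(D_ir^k-D_i\sigma^{jk}D_ju\big)+(D_lb^i)D_iu+(D_lc)u
+(D_l\nu^k)q^k
\]
satisfies $\|R_l\|_0\le C(\|u\|_1+\|r\|_1)$. The term with $D_lA^{ij}$ is
handled by the identity
\begin{equation}\label{eq:div}
2D_lu\,D_{ij}u=D_i(D_lu\,D_ju)+D_j(D_lu\,D_iu)-D_l(D_iu\,D_ju).
\end{equation}
One integration by parts moves the outer derivatives onto $D_lA^{ij}$, so that
\[
\Big|\int D_lA^{ij}\,D_lu\,D_{ij}u\,dx\Big|\le C\|u\|_1^2 .
\]
Finally, apply the case $m=0$ to the pair $(D_lu,D_lq)$. For this pair the role
of $r$ is played by $D_lr-u_xD_l\sigma$, whose norm is at most
$C(\|u\|_1+\|r\|_1)$ and whose squared norm is at least
$\|D_lr\|_0^2-C\|u\|_1\|r\|_1$. Together these bounds give
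\[
2\la D_lu,D_l(\cL u+\cM q)\ra_0-\|D_lq\|_0^2
\le-\|D_lr\|_0^2+C\|u\|_1\big(\|u\|_1+\|r\|_1\big).
\]
Summing over $l$ and adding the case $m=0$ yields \eqref{eq:energy}.

For \eqref{eq:noise}, write $q^k=r^k-\sigma^{ik}D_iu$ and observe that
\[
\la u,\sigma^{ik}D_iu\ra_1=\int\Big[-\tfrac12(D_i\sigma^{ik})(u^2+|u_x|^2)
+D_j\sigma^{ik}D_iu\,D_ju\Big]dx .\qedhere
\]
\end{proof}

\begin{rmk}
Identity \eqref{eq:div} takes the place of Oleinik's lemma. It is the
computation behind the formula for the Christoffel symbols. Cancellations of
this kind are familiar in the $L^2$ theory of forward degenerate equations
(see, e.g., \cite{gy-kr}), and they appear in commutator form in \cite{qi}.
\end{rmk}

\section{Existence and uniqueness of solutions to semi-linear BSPDEs}

Write $f^0(t,x)=f(t,x,0,0)$. The condition on the non-linear term is that of
\cite{du-zh}.

\medskip
\hF\ The derivatives $f_x,f_v,f_r$ exist, $f^0\in\bH^1$, and for some constant
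$L$ and all values of the arguments,
\begin{align*}
&|f(t,x,v,r)-f(t,x,\bar v,\bar r)|+|f_x(t,x,v,r)-f_x(t,x,\bar v,\bar r)|\\
&\qquad\le L\big(|v-\bar v|+|r-\bar r|\big).
\end{align*}

\begin{thm}\label{thm:main}
Assume \hA, \hP\ and \hF, and let $\vf\in L^2(\Omega,\sF_T;H^1)$. Then
\eqref{eq:main} has exactly one generalized solution $(u,q)$. It satisfies
$u\in L^2_{\sP}C_wH^1$, $q+u_x\sigma\in\bH^1$ and
\begin{equation}\label{eq:est}
\E\sup_{t\le T}\|u(t)\|_1^2+\E\int_0^T\|q+u_x\sigma\|_1^2\,dt\le CM,
\end{equation}
where $M=\E\|\vf\|_1^2+\E\int_0^T\|f^0\|_1^2\,dt$ and $C=C(d,d',K,L,T)$.
\end{thm}

\begin{proof}
We first record three properties of $G$, valid whenever $f^0(t)\in H^1$. Put
$g=f-f^0$. By \hF, $|g|+|g_x|\le L(|v|+|r|)$. So for $w=(u,r)\in H^1$ and an
increment $h$ along a coordinate axis,
\[
\big|g(t,x+h,w(x+h))-g(t,x,w(x))\big|\le C|w(x+h)-w(x)|+C|h|\,|w(x)| .
\]
The characterization of $H^1$ by difference quotients now gives
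\[
\|f(t,\cdot,u,r)\|_1\le\|f^0(t)\|_1+C\big(\|u\|_1+\|r\|_1\big).
\]
Write $r=q+u_x\sigma$ and $\bar r=\bar q+\bar u_x\sigma$. We combine this bound
and the Lipschitz condition on $f$ with \eqref{eq:energy} and Young's
inequality. There is $\lambda=\lambda(d,d',K,L)\ge1$ such that, for all
$(u,q),(\bar u,\bar q)\in H^1\times H^0$,
\begin{gather}
\|G(u,q)-G(\bar u,\bar q)\|_{-1}\le C\big(\|u-\bar u\|_1+\|q-\bar q\|_0\big),
\label{eq:lip}\\
\begin{split}
&2\la u-\bar u,G(u,q)-G(\bar u,\bar q)\ra_0-\|q-\bar q\|_0^2\\
&\qquad\le(\lambda-1)\|u-\bar u\|_0^2-\tfrac12\|r-\bar r\|_0^2,
\end{split}\label{eq:mono}
\end{gather}
and, for all $u,q\in H^3$, we have $G(u,q)\in H^1$ and
\begin{equation}\label{eq:growth}
2\la u,G(u,q)\ra_1-\|q\|_1^2\le(\lambda-1)\|u\|_1^2-\tfrac12\|r\|_1^2+\|f^0\|_1^2 .
\end{equation}

\emph{Step 1. The truncated equation.} By \eqref{eq:lip}, $P_nG$ is uniformly
Lipschitz on $E_n\times E_n^{d'}$, and $P_nG(0,0)=P_nf^0$.
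Theorem~\ref{thm:bsde} gives $E_n$-valued processes $u_n,q_n^k$ with
\begin{equation}\label{eq:trunc}
u_n=I(P_n\vf,P_nG_n,q_n),\qquad G_n:=G(u_n,q_n).
\end{equation}
Set $r_n=q_n+(u_n)_x\sigma$, and apply It\^o's formula in $E_n$ to
$e^{\lambda t}\|u_n\|_1^2$. Since $\la u_n,P_nG_n\ra_1=\la u_n,G_n\ra_1$,
inequality \eqref{eq:growth} gives
\begin{equation}\label{eq:ito}
\begin{split}
&\|u_n(t)\|_1^2+\int_t^T\Big(\|u_n\|_1^2+\tfrac12\|r_n\|_1^2\Big)ds\\
&\qquad\le e^{\lambda T}\Big(\|\vf\|_1^2+\int_0^T\|f^0\|_1^2\,ds\Big)-(N_T-N_t),
\end{split}
\end{equation}
where $N_t=2\int_0^te^{\lambda s}\la u_n,q_n^k\ra_1dW^k_s$. This is a
martingale, by the integrability in Theorem~\ref{thm:bsde} and the BDG
inequality. Taking expectations at $t=0$, we obtain
$\E\int_0^T(\|u_n\|_1^2+\|r_n\|_1^2)\,dt\le CM$. Then \eqref{eq:noise} and the
BDG inequality give
\begin{align*}
2\E\sup_t|N_t|&\le C\,\E\Big[\sup_t\|u_n\|_1
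\Big(\int_0^T\big(\|u_n\|_1^2+\|r_n\|_1^2\big)dt\Big)^{1/2}\Big]\\
&\le\tfrac12\E\sup_t\|u_n\|_1^2+CM .
\end{align*}
Taking the supremum in \eqref{eq:ito}, we conclude that
\begin{equation}\label{eq:unif}
\E\sup_t\|u_n\|_1^2+\E\int_0^T\|r_n\|_1^2\,dt\le C_0M,
\qquad C_0=C_0(d,d',K,L,T).
\end{equation}

\emph{Step 2. A weak limit.} By \eqref{eq:unif} and \eqref{eq:lip}, along a
subsequence which we fix from now on,
\[
u_n\rightharpoonup u,\quad r_n\rightharpoonup r\quad\text{in }\bH^1,\qquad
G_n\rightharpoonup\Phi\quad\text{in }\bH^{-1}.
\]
Then $q_n\rightharpoonup q:=r-u_x\sigma$ in $\bH^0$. Also
$P_nG_n\rightharpoonup\Phi$, because $P_n$ is symmetric and tends strongly to
the identity. As $I$ is bounded and linear, \eqref{eq:trunc} shows that
$u_n\rightharpoonup I(\vf,\Phi,q)$ in $\bS$. Therefore $u=I(\vf,\Phi,q)$ a.e.,
and we take this version of $u$.

The adapted processes $v\in\bS$ with $\E\sup_t\|v(t)\|_1^2\le C_0M$ form a
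convex set. It is closed by Fatou's lemma, since $\|\cdot\|_1$, extended by
$+\infty$, is lower semicontinuous on $H^{-1}$. Hence it is weakly closed and
contains $u$. A path which is continuous in $H^{-1}$ and bounded in $H^1$ is
weakly continuous in $H^1$, so $u\in L^2_{\sP}C_wH^1$. The bound on $r_n$ in
\eqref{eq:unif} passes to the weak limit as well, and \eqref{eq:est} follows.

\emph{Step 3. A comparison inequality.} Take any
$(\bar u,\bar q,\Psi)\in\bH^1\times\bH^0\times\bH^{-1}$ with
$\bar u=I(\vf,\Psi,\bar q)$ a.e., and let $\bar r=\bar q+\bar u_x\sigma$. We
claim that
\begin{equation}\label{eq:compare}
\begin{split}
&\limsup_n\E\int_0^T\Big(\|u_n-\bar u\|_0^2+\tfrac12\|r_n-\bar r\|_0^2\Big)dt\\
&\qquad\le2\,\E\int_0^Te^{\lambda t}\la u-\bar u,\,G(\bar u,\bar q)-\Psi\ra_0\,dt .
\end{split}
\end{equation}
Use the version $I(\vf,\Psi,\bar q)$ of $\bar u$. It is adapted, being
continuous and a.e.\ equal to a predictable process. Put $\bar u_n=P_n\bar u$,
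$\bar q_n=P_n\bar q$ and $\bar r_n=\bar q_n+(\bar u_n)_x\sigma$. Then
\[
w_n:=u_n-\bar u_n=I\big(0,P_n(G_n-\Psi),q_n-\bar q_n\big)
\]
is an It\^o process in $E_n$. It\^o's formula for $e^{\lambda t}\|w_n\|_0^2$
gives
\[
\E\int_0^Te^{\lambda t}\Big(\lambda\|w_n\|_0^2+\|q_n-\bar q_n\|_0^2
-2\la w_n,G_n-\Psi\ra_0\Big)dt=-\E\|w_n(0)\|_0^2\le0 .
\]
Add and subtract $G(\bar u_n,\bar q_n)$ in the pairing. By \eqref{eq:mono},
\[
\E\int_0^T\Big(\|w_n\|_0^2+\tfrac12\|r_n-\bar r_n\|_0^2\Big)dt
\le2\,\E\int_0^Te^{\lambda t}\la w_n,G(\bar u_n,\bar q_n)-\Psi\ra_0\,dt .
\]
Now $(\bar u_n,\bar q_n,\bar r_n)\to(\bar u,\bar q,\bar r)$ strongly in
$\bH^1\times\bH^0\times\bH^0$. Thus $w_n\rightharpoonup u-\bar u$ in $\bH^1$,
while $G(\bar u_n,\bar q_n)\to G(\bar u,\bar q)$ strongly in $\bH^{-1}$ by
\eqref{eq:lip}. Letting $n\to\infty$ proves \eqref{eq:compare}.

\emph{Step 4. Existence.} Choose $(\bar u,\bar q,\Psi)=(u,q,\Phi)$. The right
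side of \eqref{eq:compare} vanishes, so $(u_n,r_n)\to(u,r)$ strongly in
$\bH^0$. Hence $f(t,x,u_n,r_n)\to f(t,x,u,r)$ in $\bH^0$. By linearity,
$\cL u_n+\cM q_n\rightharpoonup\cL u+\cM q$ in $\bH^{-1}$. It follows that
$\Phi=G(u,q)$, which means that $(u,q)$ is a generalized solution.

\emph{Step 5. Uniqueness.} Let $(\bar u,\bar q)$ be any generalized solution,
and choose $\Psi=G(\bar u,\bar q)$. Again the right side of \eqref{eq:compare}
vanishes, so $(u_n,r_n)\to(\bar u,\bar r)$ in $\bH^0$. Thus $\bar u=u$ and
$\bar r=r$, and consequently $\bar q=q$.
\end{proof}

\begin{rmk}
Step 3 is a variant of the Minty--Browder monotonicity argument. Since the
comparison process is projected too, It\^o's formula is needed only inside
$E_n$, and not in its version for Gelfand triples.
\end{rmk}

\section{Connection with FBSDEs}

In this section $a=\frac12\sigma\sigma^*$, $c=0$, $\nu=0$, and $f=f(t,x,v)$
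does not depend on $r$. Consider the FBSDE
\begin{equation}\label{eq:fbsde}
\begin{aligned}
X^{t,x}_s&=x+\int_t^{s\vee t}b(\tau,X^{t,x}_\tau)\,d\tau
+\int_t^{s\vee t}\sigma(\tau,X^{t,x}_\tau)\,dW_\tau,\\
Y^{t,x}_s&=\vf(X^{t,x}_T)+\int_s^Tf(\tau,X^{t,x}_\tau,Y^{t,x}_\tau)\,d\tau
-\int_s^TZ^{t,x}_\tau\,dW_\tau,
\end{aligned}
\end{equation}
for $s,t\in[0,T]$. Under \hA, the BDG and Gronwall inequalities give the usual
estimate
\begin{equation}\label{eq:flow}
\E\sup_s|X^{t,x}_s-X^{t',x'}_s|^\kappa
\le C_\kappa\big(|x-x'|+|t-t'|^{1/2}\big)^\kappa,\qquad\kappa>0,
\end{equation}
and we take $X$ continuous in $(s,t,x)$. Fix an even function
$0\le\rho\in C_0^\infty$ with integral one, and write
$\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $w^\eps=\rho_\eps*w$. We use three
standard facts.

$\bullet$ \emph{Kolmogorov's criterion} \cite[Theorem 1.4.1]{ku}. A Banach
space valued random field with
$\E\|\xi(z)-\xi(z')\|^\gamma\le C\sum_i|z_i-z_i'|^{\alpha_i}$ on bounded sets,
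where $\gamma,\alpha_i>0$ and $\sum_i\alpha_i^{-1}<1$, has a continuous version.

$\bullet$ \emph{Friedrichs' lemma} \cite[Lemma 17.1.5]{ho}. If $\psi$ is
Lipschitz and $w\in H^0$, then $\|(\psi D_iw)^\eps-\psi D_iw^\eps\|_0$ is at
most $C\|\psi_x\|_\infty\|w\|_0$ and tends to $0$ with $\eps$.

$\bullet$ \emph{The It\^o--Wentzell formula} \cite[Theorem 3.3.1]{ku}. If
$dv=g\,ds+h^kdW^k_s$ in $H^m$ for every $m$, and $X=X^{t,x}$, then for $s\ge t$
\[
dv(s,X_s)=(g+\cL v+\cM h)(s,X_s)\,ds+(h+v_x\sigma)(s,X_s)\,dW_s .
\]

The next lemma allows us to evaluate random $L^2$ functions along the flow. The
idea of obtaining an $L^2$ density by smoothing a random measure is taken from
Kurtz and Xiong \cite{ku-xi}.

\begin{lem}\label{lem:density}
Assume \hA. For $t\le s$, $0\le\eta\in C_0^\infty$ and every jointly measurable
function $g$ on $\Omega\times\R^d$,
\[
\E\int\eta(x)\,|g(X^{t,x}_s)|\,dx\le C\|\eta\|_0\big(\E\|g\|_0^2\big)^{1/2},
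\]
where $C$ does not depend on $t,s,\eta,g$.
\end{lem}

\begin{proof}
The kernel $k_\eps(z)=\eps^{-d}(1+|z/\eps|^2)^{-d}$ satisfies
$|z||Dk_\eps|+|z|^2|D^2k_\eps|\le Ck_\eps$. The drift and diffusion
coefficients of $\Delta_s=X^{t,x}_s-X^{t,y}_s$ are bounded by $C|\Delta_s|$. So
It\^o's formula and Gronwall's inequality give
$\E k_\eps(\Delta_s)\le Ck_\eps(x-y)$, uniformly in $\eps$. Let $\pi$ be the
image of $\eta\,dx$ under $x\mapsto X^{t,x}_s$. Since
$\rho_\eps*\rho_\eps\le Ck_\eps$ and $\int k_\eps=\int k_1<\infty$,
\[
\E\|\rho_\eps*\pi\|_0^2\le C\iint\eta(x)\eta(y)k_\eps(x-y)\,dx\,dy
\le C\|\eta\|_0^2 .
\]
By Fatou's lemma and weak compactness, $\pi$ has a.s.\ a density $\pi'$, and
$\E\|\pi'\|_0^2\le C\|\eta\|_0^2$. The Cauchy--Schwarz inequality completes the
proof.
\end{proof}

The following is the representation in \cite[Theorem 4.4]{du-zh}. The condition
$p>2d+2$ is the one used in its proof there, through \cite[Theorem 4.3]{du-zh}.

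\begin{thm}\label{thm:fk}
In addition to the hypotheses of Theorem~\ref{thm:main}, suppose that
$\E\|\vf\|_{W^{1,p}}^p+\E\int_0^T\|f^0\|_{W^{1,p}}^pdt<\infty$ for some
$p>2d+2$. Then $u$ and $Y$ have jointly continuous versions, and almost surely
\begin{equation}\label{eq:fk}
u(s,X^{t,x}_s)=Y^{t,x}_s\qquad\text{for all }0\le t\le s\le T,\ x\in\R^d .
\end{equation}
\end{thm}

\begin{proof}
Constants may now depend on $p$ and on the data.

\emph{Step 1. Continuity of $Y$.} We argue as in \cite{pa-pe2,du-zh}. Let
$\alpha=1-d/p$, and identify $\vf$ and $f^0$ with their continuous
representatives. By Morrey's embedding, their supremum and $\alpha$-H\"older
norms are controlled by their $W^{1,p}$ norms. So \eqref{eq:fbsde} is solvable
by Theorem~\ref{thm:bsde}, and \hF\ gives
\[
|f(s,x,v)-f(s,x',v)|\le C\big(\|f^0(s)\|_{W^{1,p}}+|v|\big)|x-x'|^\alpha .
\]
Let $X,Y$ and $X',Y'$ correspond to $(t,x)$ and $(t',x')$, and put
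\[
\Theta_0=\|\vf\|_{W^{1,p}}+\int_0^T\|f^0\|_{W^{1,p}}ds,\qquad
\Theta=\Theta_0+\sup_s|Y_s| .
\]
Linearizing $f$ in $v$ and taking conditional expectations, we get
\[
|Y_s|\le C\,\E[\Theta_0\,|\,\sF_s],\qquad
|Y_s-Y'_s|\le C\,\E\Big[\Theta\sup_\tau|X_\tau-X'_\tau|^\alpha\,\Big|\,\sF_s\Big].
\]
By Doob's inequality, $\E\Theta^p\le C$. For $1<\gamma<p$, Doob's and H\"older's
inequalities and \eqref{eq:flow} then yield
\[
\E\sup_s|Y_s-Y'_s|^\gamma\le C\big(|x-x'|+|t-t'|^{1/2}\big)^{\alpha\gamma}.
\]
Since $\alpha p>d+2$, we can choose $\gamma$ with $\alpha\gamma>d+2$.
Kolmogorov's criterion gives a version of $Y$ continuous in $(s,t,x)$.

\emph{Step 2. Equality for almost every $x$.} Define $u(s,x)$ as
$\lim_nu^{1/n}(s,x)$ where this limit exists, and as $0$ elsewhere. This
function is jointly measurable and represents $u(s)$ for every $s$. Put
\[
F(s,x)=f(s,x,u(s,x)),\qquad
R_\eps=(\cL u+\cM q)^\eps-\cL u^\eps-\cM q^\eps .
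\]
Friedrichs' lemma, applied with $w=u,D_ju,q^k$, and dominated convergence show
that $R_\eps\to0$ in $\bH^0$.

Fix $t$ and omit the superscripts $t,x$. As in \cite{kr}, we mollify the
equation and then apply the It\^o--Wentzell formula. The stochastic integrand
is bounded by $C_\eps(\|u\|_0+\|q\|_0)$, so for $s\ge t$
\[
u^\eps(s,X_s)=\E\Big[\vf^\eps(X_T)+\int_s^T(F^\eps+R_\eps)(\tau,X_\tau)\,d\tau
\,\Big|\,\sF_s\Big].
\]
Subtracting the conditional expectation of the equation for $Y_s$, we find
\begin{align*}
\E|u^\eps(s,X_s)-Y_s|\le{}&\E|\vf^\eps-\vf|(X_T)
+\E\int_s^T|F^\eps-F+R_\eps|(\tau,X_\tau)\,d\tau\\
&+L\,\E\int_s^T|u(\tau,X_\tau)-Y_\tau|\,d\tau .
\end{align*}
Multiply by $0\le\eta\in C_0^\infty$, integrate in $x$, and let $\eps\to0$ using
Lemma~\ref{lem:density}. The function
$\delta(s)=\int\eta(x)\,\E|u(s,X_s)-Y_s|\,dx$ then satisfies
$\delta(s)\le L\int_s^T\delta(\tau)\,d\tau$. It is bounded, by
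Lemma~\ref{lem:density} and Step 1, so it vanishes. Thus, for fixed $t\le s$,
the equality in \eqref{eq:fk} holds for a.e.\ $(\omega,x)$.

\emph{Step 3. Equality everywhere.} Take $s=t$ in Step 2. Almost surely,
$u(t,\cdot)=Y^{t,\cdot}_t$ a.e.\ for all rational $t$. Both sides are continuous
in $t$ as distributions, so this holds for all $t$. Since $Y^{t,x}_t$ is
continuous in $x$, our choice of representative gives $u(t,x)=Y^{t,x}_t$ for
all $(t,x)$. In particular, $u$ is jointly continuous. Hence both sides of
\eqref{eq:fk} are continuous in $(s,t,x)$. By Step 2 they agree a.s.\ on a dense
set, and therefore everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} A. Bensoussan, Maximum principle and dynamic programming
approaches of the optimal control of partially observed diffusions, Stochastics
9 (1983) 169--222.

\bibitem{du-me} K. Du, Q. Meng, A revisit to $W^n_2$-theory of super-parabolic
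backward stochastic partial differential equations in $\R^d$, Stochastic
Process. Appl. 120 (2010) 1996--2015.

\bibitem{du-ta-zh} K. Du, S. Tang, Q. Zhang, $W^{m,p}$-solution ($p\ge2$) of
linear degenerate backward stochastic partial differential equations in the
whole space, J. Differential Equations 254 (2013) 2877--2904.

\bibitem{du-zh} K. Du, Q. Zhang, Semi-linear degenerate backward stochastic
partial differential equations and associated forward backward stochastic
differential equations, Stochastic Process. Appl. 123 (2013) 1616--1637.
Numbering refers to arXiv:1109.0672.

\bibitem{gy-kr} I. Gy\"ongy, N. Krylov, On the splitting-up method and
stochastic partial differential equations, Ann. Probab. 31 (2003) 564--591.

\bibitem{ho} L. H\"ormander, The Analysis of Linear Partial Differential
Operators III, Springer, 1985.

\bibitem{hu-ma-yo} Y. Hu, J. Ma, J. Yong, On semi-linear degenerate backward
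stochastic partial differential equations, Probab. Theory Related Fields 123
(2002) 381--411.

\bibitem{hu-pe} Y. Hu, S. Peng, Adapted solution of a backward semilinear
stochastic evolution equation, Stochastic Anal. Appl. 9 (1991) 445--459.

\bibitem{kr} N. V. Krylov, On the It\^o--Wentzell formula for
distribution-valued processes and related topics, Probab. Theory Related Fields
150 (2011) 295--319.

\bibitem{ku} H. Kunita, Stochastic Flows and Stochastic Differential Equations,
Cambridge University Press, 1990.

\bibitem{ku-xi} T. G. Kurtz, J. Xiong, Particle representations for a class of
nonlinear SPDEs, Stochastic Process. Appl. 83 (1999) 103--126.

\bibitem{li-zh} W. Liu, R. Zhu, Well-posedness of backward stochastic partial
differential equations with Lyapunov condition, arXiv:1910.02253.

\bibitem{ma-yo} J. Ma, J. Yong, On linear, degenerate backward stochastic
partial differential equations, Probab. Theory Related Fields 113 (1999)
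135--170.

\bibitem{pa-pe1} E. Pardoux, S. Peng, Adapted solution of a backward stochastic
differential equation, Systems Control Lett. 14 (1990) 55--61.

\bibitem{pa-pe2} E. Pardoux, S. Peng, Backward stochastic differential
equations and quasilinear parabolic partial differential equations, in: Lect.
Notes Control Inf. Sci. 176, Springer, 1992, pp. 200--217.

\bibitem{pe} S. Peng, Stochastic Hamilton--Jacobi--Bellman equations, SIAM J.
Control Optim. 30 (1992) 284--304.

\bibitem{qi} J. Qiu, H\"ormander-type theorem for It\^o processes and related
backward SPDEs, arXiv:1412.5481.

\bibitem{ta} S. Tang, Semi-linear systems of backward stochastic partial
differential equations in $\R^n$, Chinese Ann. Math. Ser. B 26 (2005) 437--456.

\bibitem{xxxy} J. Xiong, W. Xu, Z. Q. Xu, Y. Yang, Backward stochastic partial
differential equations with unbounded random coefficients, arXiv:2610.09278.

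\bibitem{zh} X. Y. Zhou, A duality analysis on stochastic partial differential
equations, J. Funct. Anal. 103 (1992) 275--293.

\end{thebibliography}

\end{document}
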